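\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\sla}[1]{{\not\!#1}}
\newcommand{\xb}{\bar x}
\newcommand{\G}{{\cal G}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Meson Structure at Large $x$ in the Nambu and Jona-Lasinio Model\\ with Gluon Exchange}

\vspace{0.8cm}
{\bf Abstract}
\end{center}

\noindent
We study the valence quark distributions of $\pi$ and $K$ mesons when gluon exchange, without any cutoff, is added to the Nambu and Jona-Lasinio interaction. The Feynman gauge ladder is summed to all orders. For a fixed coupling $\alpha_s\le0.33$ we prove that the exponent of $1-x$ at the model scale is exactly $\beta=2-2\sqrt{2C_F\alpha_s/\pi}$. It does not depend on the cutoff of the contact interaction or on the masses, and it equals 0.99 at $\alpha_s=0.3$. The counting rule $\beta=2$, usually associated with vector exchange, thus fails in the ladder approximation. With a $\gamma_5$ vertex the result holds for both mesons, and $\beta<2$ persists for an asymptotically free coupling. With the complete Dirac structure it holds for the pion at almost every virtuality in a range which includes that of the semi-inclusive process.

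\section{Introduction}

The quark distributions measured in hard processes are among the few observables which test a hadron wave function at all momenta. The region $x\to1$ is of special interest. There the struck quark is far off its mass shell while the spectator is not, so that low and high momentum dynamics enter the same amplitude.

Shigetani, Suzuki and Toki \cite{SST} calculated the valence distributions of mesons in the Nambu and Jona-Lasinio (NJL) model \cite{NJL}, and also their dependence on the pion virtuality. Their results agree with the data except at large $x$, where the cutoff removes the distribution. They concluded that high momentum correlations have to be added to the model. Later work with symmetry preserving regulators gave a pion distribution which is nearly flat at the model scale \cite{DRA,HCT}, and treated the off-shell pion in the same spirit \cite{SBR}. In all these calculations the exponent in $q(x)\sim(1-x)^\beta$ is decided by the regulator.

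On the other hand, one hard gluon gives $\beta=2$ \cite{EFJ,JMY}. The same value is obtained in Dyson--Schwinger studies \cite{HRS}, and it has been stated as a general rule that a vector exchange falling as $(1/k^2)^n$ gives $\beta=2n$ at the model scale \cite{Cui}. A numerical solution of a ladder equation with a softened quark-gluon vertex gave 1.4 \cite{dePaula}. Analyses of the Drell--Yan data give either $\beta>2$ or $\beta\sim1$, depending on the threshold resummation \cite{ASV,JAM}. A recent lattice calculation favors $\beta\sim1$ \cite{Francis}, and a soft mechanism has been proposed to account for such a value \cite{Sargsian}. To our knowledge, the exponent has not been derived for the summed gluon ladder.

In this paper we add the gluon exchange to the NJL interaction, as in the gauged NJL model \cite{BLL}, and show that
\begin{equation}
\beta=2-2\sqrt{2\lambda}\;,\qquad \lambda=\frac{C_F\alpha_s}{\pi}\;,\qquad C_F=\frac43\;.
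\label{beta}
\end{equation}
The square root comes from double logarithms in the component with parallel quark helicities. This mechanism is not new. It was found in backward electron-muon scattering \cite{GGLF}, it governs nonsinglet distributions at small $x$ \cite{KL}, and Bell {\it et al.} identified it in heavy-to-light form factors \cite{Bell}. The ordered integrals in sec.~4 are the ones of these works. It is also an old observation that a vertex with one leg near the mass shell need not follow from short distance behavior alone \cite{GSG}. What we add is the result for the meson distribution at $x\to1$, and its proof by upper and lower bounds, with no logarithmic approximation.

In sec.~2 we reduce the Bethe--Salpeter (BS) equation to scalar equations. In sec.~3 they are solved by a convergent series, and the quark distribution is expressed by the solution. Sec.~4 contains the derivation of (\ref{beta}). The complete vertex and the off-shell pion are treated in sec.~5. Sec.~6 deals with the running coupling and gives numerical values, and the last section is a summary.

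\section{The Nambu and Jona-Lasinio model with gluon exchange}

Let $k_1$ and $k_2$ be the Euclidean momenta of the two quark lines. We write $(k_1-k_2)^2=-P^2$, so that $P^2$ is the squared meson mass on the mass shell. The constituent masses $M_1,M_2>0$ are constants, and
\begin{equation}
S_i(k)=\frac{M_i-i\sla k}{k^2+M_i^2}\;,\qquad A=k_1^2+M_1^2\;,\qquad B=k_2^2+M_2^2\;.
\end{equation}
The kernel has two parts. The first is the pseudoscalar NJL interaction, with the cutoff function
\begin{equation}
R=\exp[-(A+B)/2\Lambda^2]
\end{equation}
attached to the incoming and to the outgoing pair. The second is the exchange of a massless gluon in the Feynman gauge. The first part is separable, and contributes a multiple of $\gamma_5R$ to the meson vertex $\Gamma$. Up to normalization, the BS equation is therefore
\begin{equation}
\Gamma=\gamma_5R-\frac{\lambda}{4}\,\G[\gamma_\mu\chi\gamma_\mu]\;,\qquad
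\chi=S_1\Gamma S_2\;,\qquad
\G[F]=\int\frac{d^4l_1}{\pi^2}\frac{F(l_1,l_2)}{(k_1-l_1)^2}\;,
\label{BS}
\end{equation}
with $l_1-l_2=k_1-k_2$. The bound state condition only fixes the four-quark coupling in terms of the meson mass. Away from the pole, the $q\bar q$ T-matrix is the pure gluon ladder plus a meson propagator between two such vertices. Thus (\ref{BS}) also defines the off-shell meson. We assume $0<\lambda\le1/7$, that is, $\alpha_s\le3\pi/28=0.337$.

We represent scalar functions by measures on $s_1,s_2>0$,
\begin{equation}
F(A,B)=\int\mu_F(ds_1ds_2)\,e^{-s_1A-s_2B}\;,\qquad \tau=s_1+s_2\;.
\label{laplace}
\end{equation}
This is the exponential form of the Nakanishi representation \cite{Nakanishi}. The function $R$ is a positive point mass. Division by $A$ (or $B$) adds to $s_1$ (or $s_2$) a positive amount, which is integrated with unit weight.

Write the gluon propagator as $\int_0^\infty d\sigma\,e^{-\sigma(k_1-l_1)^2}$, perform the Gaussian integral, and put $\zeta=\sigma/(\sigma+\tau)$. We get
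\begin{equation}
\G[e^{-s_1A-s_2B}]=\frac1\tau\int_0^1d\zeta\,
\exp\Big[-\zeta(s_1A+s_2B)-(1-\zeta)\Big(s_1M_1^2+s_2M_2^2-\frac{s_1s_2}{\tau}P^2\Big)\Big].
\label{rung}
\end{equation}
A rung therefore moves $(s_1,s_2)$ to $(\zeta s_1,\zeta s_2)$, with a weight which is positive for real $P^2$. This formula also provides the continuation to timelike and complex $P^2$. A loop momentum in the numerator is replaced by the center of the Gaussian,
\begin{equation}
l_1\to(1-\omega_1)k_1-\omega_2k_2\;,\qquad
l_2\to-\omega_1k_1+(1-\omega_2)k_2\;,\qquad \omega_i=(1-\zeta)\frac{s_i}{\tau}\;.
\label{shift}
\end{equation}
Note that $\omega_i\ge0$ and $\omega_1+\omega_2\le1$.

Since $\gamma_\mu\sigma_{\alpha\beta}\gamma_\mu=0$, no tensor term is generated in $\Gamma$. The complete vertex can be written as
\begin{equation}
\Gamma=\gamma_5\,[\,E+X(M_1-i\sla k_1)+Y(M_2+i\sla k_2)\,]\;.
\end{equation}
In this basis,
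\begin{equation}
\chi=\gamma_5\Big[(M_1M_2+\sla k_1\sla k_2)\frac{E}{AB}+M_1\frac YA+M_2\frac XB
+i\sla k_1U_1-i\sla k_2U_2\Big]\;,
\label{chi}
\end{equation}
where $U_1=M_2E/AB+Y/A$ and $U_2=M_1E/AB+X/B$.

We first take $M_1=M_2=M$. Using $\gamma_\mu\gamma_5\gamma_\mu=-4\gamma_5$ and $\gamma_\mu\gamma_5\gamma_\nu\gamma_\mu=2\gamma_5\gamma_\nu$, the scalar and vector parts of (\ref{BS}) are
\begin{align*}
E+M(X+Y)&=R+\lambda\,\G\Big[(M^2+l_1\cdot l_2)\frac E{AB}+M\Big(\frac YA+\frac XB\Big)\Big]\;,\\
Xk_1-Yk_2&=\frac\lambda2\,\G[\,l_1U_1-l_2U_2\,]\;.
\end{align*}
We insert (\ref{shift}) in the second equation and use it to eliminate $M(X+Y)$ from the first. With $2l_1\cdot l_2=A+B+P^2-2M^2$, we find
\begin{align}
E&=R+\frac\lambda2\,\G\Big[\Big(\frac1A+\frac1B+\frac c{AB}\Big)E
+M(1+\omega_1-\omega_2)\frac YA+M(1-\omega_1+\omega_2)\frac XB\Big]\;,\nonumber\\
X&=\frac\lambda2\,\G\Big[\frac{ME}{AB}+(1-\omega_1)\frac YA+\omega_1\frac XB\Big]\;,\label{full}\\
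Y&=\frac\lambda2\,\G\Big[\frac{ME}{AB}+\omega_2\frac YA+(1-\omega_2)\frac XB\Big]\;,
\qquad\qquad c=P^2-2M^2\;.\nonumber
\end{align}
The only coefficient here which can be negative is $c$.

We also consider, for arbitrary masses, the approximation in which the vertex is proportional to $\gamma_5$, as it is in ref.~\cite{SST}. Setting $X=Y=0$ and keeping the $\gamma_5$ part of (\ref{BS}), we have
\begin{equation}
E=R+\frac\lambda2\,\G\Big[\Big(\frac1A+\frac1B+\frac c{AB}\Big)E\Big]\;,\qquad c=P^2-(M_1-M_2)^2\;.
\label{g5}
\end{equation}
In this case $c>0$ for the physical pion and kaon.

\section{Calculation of the Quark Distribution}

We solve (\ref{full}) and (\ref{g5}) by iteration, which is the sum over ladder diagrams. Below, $C$ denotes positive constants whose value may change from line to line.

Let $\rho_0=\max({\rm Re}\,P^2,0)/(M_1+M_2)^2<1$. Choose $\rho<1$ slightly larger than $\rho_0$, and put $m_i^2=(1-\rho)M_i^2$. The Schwarz inequality gives
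\begin{equation}
s_1s_2(M_1+M_2)^2\le\tau\,(s_1M_1^2+s_2M_2^2)\;.
\label{schwarz}
\end{equation}
Hence the weight in (\ref{rung}) is bounded in modulus by the weight with $P^2=0$ and $M_i\to m_i$. With $1/\tau=\int_0^\infty dw\,e^{-\tau w}$, the latter defines the operator
\begin{equation}
\bar\G[F](A,B)=\int_0^1d\zeta\int_0^\infty dw\,F(A_\zeta+w,B_\zeta+w)\;,
\label{Gbar}
\end{equation}
where $A_\zeta=\zeta A+(1-\zeta)m_1^2$ and $B_\zeta=\zeta B+(1-\zeta)m_2^2$. It preserves pointwise inequalities in the region $D=\{A\ge m_1^2,\ B\ge m_2^2\}$.

Define $K[F]=\frac\lambda2\bar\G[(1/A+1/B)F]$. Term by term, the total variation of $\mu_E$ is dominated by $\mu_{\bar E}$, and those of $\mu_X$ and $\mu_Y$ by $\mu_{\bar Z}$, where
\begin{equation}
\bar E=R+K[\bar E]+\frac{\lambda|c|}2\bar\G\Big[\frac{\bar E}{AB}\Big]+2MK[\bar Z]\;,\qquad
\bar Z=K[\bar Z]+\frac{\lambda M}2\bar\G\Big[\frac{\bar E}{AB}\Big]\;.
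\label{major}
\end{equation}
For (\ref{g5}) one drops $\bar Z$.

We need two estimates. Let $W=A^{-p}B^{-r}$ with $0<r\le p$ and $p+r<1$. Then
\[
\Big(\frac1A+\frac1B\Big)W\le-\frac1r(\partial_A+\partial_B)W\;,
\]
so that the $w$ integral in (\ref{Gbar}) is at most $W(A_\zeta,B_\zeta)/r\le\zeta^{-p-r}W/r$. This gives
\begin{equation}
K[W]\le\frac{\lambda}{2r(1-p-r)}\,W\;.
\label{key}
\end{equation}
In particular $K[W_0]\le4\lambda W_0$ for $W_0=(AB)^{-1/4}$.

Next put $a=\sqrt{AB}$ and $\bar m=m_1m_2$, so that $a\ge\bar m$ in $D$. The geometric mean is superadditive, and hence $\sqrt{(A_\zeta+w)(B_\zeta+w)}\ge\zeta a+(1-\zeta)\bar m+w$. Therefore
\begin{equation}
\bar\G\Big[\frac{W_0}{AB}\Big]\le\frac23\int_0^1\frac{d\zeta}{[\zeta a+(1-\zeta)\bar m]^{3/2}}
=\frac{4}{3\sqrt{a\bar m}\,(\sqrt a+\sqrt{\bar m})}\le\frac{2\,W_0}{3m_1m_2}\;.
\label{second}
\end{equation}

It follows that the series for (\ref{g5}) converges absolutely if
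\begin{equation}
\lambda\Big(4+\frac{|c|}{3m_1m_2}\Big)<1\;.
\label{cond}
\end{equation}
With the masses of ref.~\cite{SST} ($M_u=370$, $M_s=548$, $m_\pi=140$, $m_K=498$ MeV), the bracket is 4.05 for the pion and 4.50 for the kaon. Thus (\ref{cond}) holds for both.

For (\ref{full}), suppose that a term of the series for $(\bar E,M\bar Z)$ is bounded by $W_0$ times a constant vector. The next term is then bounded in the same way, with the vector multiplied by $\lambda T$, where
\begin{equation}
T=\begin{pmatrix}4+|c|/3m^2&8\\ M^2/3m^2&4\end{pmatrix},\qquad m=m_1=m_2\;.
\end{equation}
Take first $\rho=\rho_0$. For $-4M^2\le P^2\le0$ the first column is at most $(6,1/3)$, and the largest eigenvalue is at most $5+\sqrt{11/3}<6.92$. For $0\le P^2\le2M^2$ the first column is at most $(14/3,2/3)$, and the eigenvalue is at most $20/3$. Both numbers are below 7, and they remain so for small changes of $\rho$ and $P^2$.

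Thus the series converges in a connected complex neighborhood $\Omega$ of the interval $-4M^2\le P^2\le2M^2$. The convergence is locally uniform, and the solution is holomorphic in $P^2$. In both models $\bar E,\bar Z\le CW_0$ in $D$.

We now project $\chi$ on the light front. Let $x$ be the plus momentum fraction of the quark, and put
\begin{equation}
\xb=1-x\;,\qquad\kappa=k_\perp^2+\xb M_1^2+xM_2^2-x\xb P^2\;,\qquad
\tau_*=\max(s_1/\xb,\,s_2/x)\;.
\end{equation}
In the longitudinal plane, $e^{-s_1A-s_2B}$ is a Gaussian centered at the fraction $s_2/\tau$ of the meson momentum. Its width does not contribute to the moments of a lightlike component. The $k^-$ integral is therefore, apart from a constant,
\[
\Pi[e^{-s_1A-s_2B}]=\frac1\tau\,\delta\Big(x-\frac{s_2}\tau\Big)e^{-\tau\kappa}\;.
\]
Including the quark propagators, we obtain
\begin{align*}
\Pi[e^{-s_1A-s_2B}/AB]&=e^{-\kappa\tau_*}/\kappa\;,\\
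\xb\,\Pi[e^{-s_1A-s_2B}/B]&=\theta\,e^{-\kappa\tau_*}\;,\qquad
x\,\Pi[e^{-s_1A-s_2B}/A]=(1-\theta)\,e^{-\kappa\tau_*}\;,
\end{align*}
where $\theta$ is 1 for $s_1/\xb>s_2/x$ and 0 otherwise.

The amplitude with parallel helicities is the $\sigma^{+\perp}$ part of (\ref{chi}), and equals $k_\perp\psi_1$. The one with opposite helicities is the plus component of the vector part, $\psi_0=\Pi[xU_1+\xb U_2]$. Explicitly,
\begin{equation}
\psi_1=\frac1\kappa\int\mu_E\,e^{-\kappa\tau_*}\;,\qquad
\psi_0=(xM_2+\xb M_1)\psi_1+\int[\theta\mu_X+(1-\theta)\mu_Y]\,e^{-\kappa\tau_*}\;.
\label{psi}
\end{equation}
The valence distribution at the model scale is the $q\bar q$ probability,
\begin{equation}
q(x)=N\int_0^\infty dk_\perp^2\,\big(|\psi_0|^2+k_\perp^2|\psi_1|^2\big)\;,\qquad\int_0^1dx\,q(x)=1\;.
\label{q}
\end{equation}
This is the overlap formula of ref.~\cite{Cui}, and the valence term of ref.~\cite{dePaula}, normalized to one quark. The antiquark distribution is $q(1-x)$, so that the momentum sum rule is exact. We shall see that the integral converges.

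As a check, put $E=1$ and $X=Y=0$. The integrand of (\ref{q}) becomes $1/\kappa+x\xb[P^2-(M_1-M_2)^2]/\kappa^2$. This is the formula of ref.~\cite{SST}, whose variable $\mu^2$ is $M_1^2-\kappa/\xb$. For $E=R$, that is, without gluons, we get $\kappa\psi_1=\exp[-\kappa/2\Lambda^2\min(x,\xb)]$. The distribution then vanishes exponentially at $x=1$, which is the defect noted there.

\section{Behavior at Large $x$}

We put $p_0=1-\sqrt{2\lambda}$, so that $\beta=2p_0$. Note that $p_0>1/3$ for $\lambda\le1/7$.

We begin with the upper bound, which holds for both models and for either sign of $c$. Take $1/3\le p<p_0$ and $r=(1-p)/2$. Then (\ref{key}) reads
\begin{equation}
K[W]\le\eta W\;,\qquad\eta=\frac{2\lambda}{(1-p)^2}<1\;.
\label{contract}
\end{equation}
Since $1/A+1/B\ge A^{p-1}B^{-p}$ and $p+r<1$, we have $1/AB\le C(1/A+1/B)W$ in $D$. The function $\bar E$ is bounded, and so $\bar\G[\bar E/AB]\le CW$.

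The second equation of (\ref{major}) now gives $\bar Z\le CW+K[\bar Z]$. Iterating $n$ times,
\[
\bar Z\le\frac{CW}{1-\eta}+K^n[\bar Z]\;,\qquad K^n[\bar Z]\le C(4\lambda)^nW_0\to0\;.
\]
Thus $\bar Z\le CW$. Since also $R\le CW$, the first equation gives $\bar E\le CW$ in the same way.

By (\ref{schwarz}) with $(s_1,s_2)=(\xb,x)$,
\[
{\rm Re}\,\kappa\ge k_\perp^2+\delta+\xb m_1^2+xm_2^2\;,\qquad\delta=(\rho-\rho_0)\min M_i^2>0\;.
\]
The right side equals $\xb A_0+xB_0$ for
\[
A_0=m_1^2+\frac{k_\perp^2+\delta}{2\xb}\;,\qquad B_0=m_2^2+\frac{k_\perp^2+\delta}{2x}\;.
\]
Because $s_1\le\xb\tau_*$ and $s_2\le x\tau_*$, we have $|e^{-\kappa\tau_*}|\le e^{-s_1A_0-s_2B_0}$. The integrals in (\ref{psi}) are then bounded by $CW(A_0,B_0)$, and
\begin{equation}
|\kappa\psi_1|+|\psi_0|\le C\,\xb^{\,p}\,(k_\perp^2+\delta)^{-(1+p)/2}\;.
\label{upsi}
\end{equation}
This is square integrable in $k_\perp^2$. Hence (\ref{q}) is finite, and
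\begin{equation}
q(x)\le C\,\xb^{\,2p}\qquad\mbox{for every }p<p_0\;.
\label{upper}
\end{equation}

We turn to the lower bound, and assume $c\ge0$, which implies $P^2\ge0$. All the measures are then positive. In particular $E$ is positive and decreasing in $A$ and $B$. We obtain a lower bound by keeping only the terms $E/A$ and $E/B$ in the equation for $E$, and by setting $P^2=0$ in (\ref{rung}). The rung then takes the form (\ref{Gbar}) with $m_i=M_i$.

Define $H(d,v)=E(d+v+M_1^2,\,v+M_2^2)$ for $d,v\ge0$. In these variables a rung simply rescales $d$, and we have
\begin{equation}
H(d,v)\ge\frac\lambda2\int_0^1d\zeta\int_{\zeta v}^\infty dv'\,H(\zeta d,v')
\Big[\frac1{\zeta d+v'+M_1^2}+\frac1{v'+M_2^2}\Big]\;.
\label{H}
\end{equation}
Fix a large number $V$, and let $v\ge V$. In the first term we keep only $\zeta\le V/(d+v)$ and $V\le v'\le2V$. There $H(\zeta d,v')\ge H(V,2V)>0$, so this term is at least $h/(d+v)$ with a constant $h>0$. In the second term we keep only $v'\ge V$. This gives
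\begin{equation}
H(d,v)\ge\frac h{d+v}+\frac{\lambda'}2\int_0^1d\zeta\int_{\max(\zeta v,V)}^\infty\frac{dv'}{v'}H(\zeta d,v')\;,
\qquad\lambda'=\frac{\lambda V}{V+M_2^2}\;.
\label{H2}
\end{equation}

We iterate (\ref{H2}), starting from $(d,V)$ with $L=\ln(d/V)>0$. Write the arguments after $k$ steps as
\[
d_k=d\,e^{-\xi_k}\;,\qquad v_k=V e^{\eta_k-\xi_k}\;.
\]
The integration limits say that both $\xi_k$ and $\eta_k$ increase with $k$, starting from zero, and that $\eta_k\ge\xi_k$. The measure for $n$ steps is $e^{-\xi_n}\prod d\xi_k\,d\eta_k$.

We restrict further to $\eta_n\le L$. Then $v_n\le d_n$, and the factor $e^{-\xi_n}h/(d_n+v_n)$ is at least $h/2d$. The remaining region consists of $2n$ points in $[0,L]$. Each ordering of them has the volume $L^{2n}/(2n)!$, and the number of orderings with $\xi_k\le\eta_k$ for all $k$ is the Catalan number $(2n)!/n!(n+1)!$. Summing over $n$, we find
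\begin{equation}
H(d,V)\ge\frac h{2d}\sum_{n=0}^\infty\frac{(\lambda'L^2/2)^n}{n!\,(n+1)!}
=\frac hd\,\frac{I_1(\sqrt{2\lambda'}\,L)}{\sqrt{2\lambda'}\,L}\;.
\label{bessel}
\end{equation}

Finally, $\tau_*\le s_1/\xb+s_2/x$ gives $\kappa\psi_1\ge E(\kappa/\xb,\kappa/x)$. For $M_1^2\le k_\perp^2\le2M_1^2$ and $x\ge1/2$, the quantity $\kappa/x$ is bounded, and we may take $V$ above this bound. Then $\kappa\psi_1\ge H(\kappa/\xb,V)$. Using $I_1(z)\sim e^z/\sqrt{2\pi z}$, we obtain for $x\to1$ and in this range of $k_\perp$
\begin{equation}
\psi_1\ge C\,\frac{\xb^{\,1-\sqrt{2\lambda'}}}{\ln^{3/2}(1/\xb)}\;,\qquad\mbox{and hence}\qquad
q(x)\ge C\,\frac{\xb^{\,2-2\sqrt{2\lambda'}}}{\ln^3(1/\xb)}\;.
\label{lower}
\end{equation}
Here $\lambda'$ can be taken as close to $\lambda$ as we like. The bounds (\ref{upper}) and (\ref{lower}) thus have the same limiting exponent, and we have proved the following.

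\medskip\noindent
{\bf Result I.} {\it Let $0<\lambda\le1/7$ and $(M_1-M_2)^2\le P^2<(M_1+M_2)^2$, and let (\ref{cond}) hold. For the $\gamma_5$ vertex (\ref{g5}) and any $\Lambda$,}
\begin{equation}
\lim_{x\to1}\frac{\ln q(x)}{\ln(1-x)}=2-2\sqrt{2\lambda}\;.
\label{limit}
\end{equation}
{\it The same holds for the complete vertex (\ref{full}) at $P^2=2M^2$.}
\medskip

Exchanging the two lines gives the same exponent for the antiquark. Thus $u_\pi$, $u_K$ and $\bar s_K$ share one exponent.

The series (\ref{bessel}) shows how the counting rule fails. Each term is $1/d\propto\xb$ times a power of a logarithm, and gives $q\sim\xb^2$ up to logarithms. Only the sum changes the power. The effect is in $\psi_1$, and can be missed if only the component with opposite helicities is examined. The limit $\lambda\to0$ of (\ref{limit}) is the counting rule, while at $\lambda=0$ itself the power tail is absent.

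\section{The complete vertex and the off-shell pion}

For the complete vertex, $c=P^2-2M^2$ is negative at the pion mass. It is also negative at the spacelike $P^2$ which occur in the process $e+p\to e'+n+X$. Cancellations between diagrams are then possible, and the lower bound cannot be taken over directly. We shall transfer it from the point $P^2=2M^2$ by analyticity.

We use the Brelot--Cartan theorem (\cite{Ransford}, Theorem 3.4.3). Let $u_n$ be subharmonic functions on an open subset of the plane, locally uniformly bounded above, and let $u=\limsup u_n$. The theorem states that the upper semicontinuous regularization $u^*$ is subharmonic, and that $u^*=u$ outside a polar set. A polar set meets the real axis in a set of measure zero (\cite{Ransford}, sec.~3.2).

Take $x_n=1-1/n$ with $n\ge2$, and define
\begin{equation}
f_n(P^2)=\int_{M^2}^{2M^2}dk_\perp^2\,\psi_1(x_n,k_\perp;P^2)\;,\qquad u_n=\frac{\ln|f_n|}{\ln n}\;.
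\end{equation}
The $f_n$ are holomorphic in $\Omega$, so that the $u_n$ are subharmonic. The constant in (\ref{upsi}) is locally uniform in $P^2$. Hence the $u_n$ are locally uniformly bounded above, and $u^*\le-p_0$ throughout $\Omega$.

At $P^2=2M^2$, which is an interior point of $\Omega$, (\ref{lower}) gives $u\ge-p_0$. The subharmonic function $u^*$ therefore attains its maximum inside the connected set $\Omega$, and must be constant. Consequently $u=-p_0$ outside a polar set. On the other hand, the Schwarz inequality applied to (\ref{q}) gives $q(x_n)\ge N|f_n|^2$. Combining this with (\ref{upper}), we arrive at the second result.

\medskip\noindent
{\bf Result II.} {\it Consider the complete vertex with $0<\lambda\le1/7$ and any $\Lambda$, and let $-4M^2\le P^2\le2M^2$. For every such $P^2$ and every $\epsilon>0$ one has $q(x)\le C(1-x)^{\beta-\epsilon}$. For all such $P^2$ outside a set of measure zero,}
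\begin{equation}
\liminf_{x\to1}\frac{\ln q(x)}{\ln(1-x)}=2-2\sqrt{2\lambda}\;.
\end{equation}
{\it In particular, $q(x)/(1-x)^{\beta+\epsilon}$ is then unbounded, and so is $q(x)/(1-x)^2$.}
\medskip

For $M=370$ MeV the interval runs from $-0.55$ to $0.27$ GeV$^2$. It contains the pion pole and the virtualities down to $-0.5$ GeV$^2$ studied in ref.~\cite{SST}. Taking the pion off shell can thus change the size of the distribution at large $x$, but not its exponent. The exceptional set leaves room for values of $P^2$ at which the leading contributions cancel. We have not shown that it is empty.

\section{Running Coupling and Numerical Results}

One may suspect that a fixed coupling is responsible for the change of the power. To examine this, we return to the $\gamma_5$ vertex under the conditions of Result I, and replace
\begin{equation}
\frac\lambda{q^2}\to\int_0^\infty d\sigma\,\lambda(\sigma)e^{-\sigma q^2}\;,\qquad
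0\le\lambda(\sigma)\le\lambda\;,\qquad
\lambda(\sigma)\ge\frac b{\ln(\sigma_0/\sigma)}\quad\mbox{for }\sigma\le\frac{\sigma_0}2\;,
\label{run}
\end{equation}
with some $b,\sigma_0>0$. This class includes couplings which fall as $1/\ln q^2$, with or without a gluon mass. The only change in (\ref{rung}) is a factor $\lambda(\sigma)/\lambda\le1$, taken at $\sigma=\tau\zeta/(1-\zeta)$. The convergence and the bound (\ref{upper}) are therefore unaffected.

Let ${\cal N}(\epsilon)$ be the $\mu_E$ measure of the set $s_1\le\epsilon$, $s_2\le\sigma_0$. It is positive for every $\epsilon>0$, since a rung with small $\zeta$ brings weight arbitrarily close to the origin. In (\ref{g5}) we keep only the term $E/B$. We let the propagator move $s_2$ into $[\sigma_0,2\sigma_0]$, and restrict the rung to $\zeta_0\le\zeta\le1/12$.

For $s_1\le\sigma_0$ we then have $\sigma_0\le\tau\le3\sigma_0$ and $\sigma_0\zeta\le\sigma\le\sigma_0/2$, so that $\lambda(\sigma)\ge b/\ln(1/\zeta)$. After the rung, $s_2$ is again below $\sigma_0$. It follows that
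\begin{equation}
{\cal N}(\epsilon)\ge b'\int_{\zeta_0}^{1/12}\frac{d\zeta}{\ln(1/\zeta)}\,{\cal N}(\epsilon/\zeta)
\qquad\mbox{for }\epsilon\le\zeta_0\sigma_0\;,\qquad b'=\frac b6\,e^{-\sigma_0(M_1^2+2M_2^2)}\;.
\label{renewal}
\end{equation}
The integral $\int_0d\zeta/[\zeta\ln(1/\zeta)]$ diverges. We can therefore choose first $\zeta_0$, and then $0<p<1$, such that
\[
b'\int_{\zeta_0}^{1/12}\frac{d\zeta\,\zeta^{-p}}{\ln(1/\zeta)}\ge1\;.
\]
The inequality ${\cal N}(\epsilon)\ge C\epsilon^p$ holds on $[\zeta_0\sigma_0,\sigma_0]$ for some $C>0$. Each use of (\ref{renewal}) extends it, with the same $C$, to values of $\epsilon$ twelve times smaller. Hence it holds for all $\epsilon\le\sigma_0$. From (\ref{psi}) we have $\kappa\psi_1\ge e^{-\kappa\sigma_0/x}{\cal N}(\xb\sigma_0)$, which gives the last result.

\medskip\noindent
{\bf Result III.} {\it Under the conditions of Result I, for the $\gamma_5$ vertex and any exchange in the class (\ref{run}), there is a $\beta'<2$ such that $q(x)\ge C(1-x)^{\beta'}$ near $x=1$.}
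\medskip

The values of (\ref{beta}) are listed in Table 1, together with the earlier statements. Since the correction is of order $\sqrt{\alpha_s}$, it is large even for a weak coupling.

\begin{center}
{\bf Table 1} The exponent at the model scale

\medskip
\begin{tabular}{lc}\hline
Interaction & $\beta$\\ \hline
Contact, exponential cutoff \cite{SST} & no power tail\\
Contact, symmetry preserving regulator \cite{DRA} & 0\\
Vector exchange, counting rule \cite{EFJ,Cui} & 2\\
Summed gluon ladder, $\alpha_s=0.1$ & 1.42\\
Summed gluon ladder, $\alpha_s=0.2$ & 1.18\\
Summed gluon ladder, $\alpha_s=0.3$ & 0.99\\ \hline
\end{tabular}
\end{center}

The leading order Altarelli--Parisi evolution raises any input exponent by the known amount $(4C_F/b_0)\ln[\alpha_s(Q_0^2)/\alpha_s(Q^2)]$, where $b_0=11-2n_f/3$ \cite{Gross}. With $Q_0^2=0.25$ GeV$^2$, $Q^2=20$ GeV$^2$ and $\Lambda_{QCD}=250$ MeV as in ref.~\cite{SST}, and $n_f=3$, this is 0.85. An input with $\alpha_s=0.3$ then evolves to about 1.8, whereas the counting rule evolves to about 2.8. These are limiting exponents. Fits determine an effective exponent at finite $1-x$, where the logarithms in (\ref{bessel}) matter, and we do not claim to have reproduced them.

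\section{Summary and Discussions}

We have supplied the NJL model with the high momentum correlation which was missing in ref.~\cite{SST}, and have obtained the valence distribution as a convergent series which satisfies the number and momentum sum rules. Its exponent at large $x$ no longer depends on the cutoff, and is given exactly by (\ref{beta}). With a $\gamma_5$ vertex this is proved for the pion and the kaon. With the complete Dirac structure it is proved for the pion, on or off shell, apart from a set of virtualities of measure zero. The rule that a $1/k^2$ vector exchange implies $\beta=2$ at the model scale is therefore not valid in general. Asymptotic freedom does not restore it, at least for the $\gamma_5$ vertex.

These are statements about the Feynman gauge ladder with constant quark masses, and not about full QCD. We have omitted the gluon contribution to the quark self-energy, so that the axial Ward identity is not exact. We have also omitted the Wilson line and the higher Fock components. The Landau gauge calculations with dressed quarks are thus not directly covered, although our result suggests that their parallel helicity amplitude should be examined near the end point. We have not treated the $\rho$ meson or the sea quarks.

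In the form factor of ref.~\cite{Bell}, the ladder logarithms survive in QCD, and are intertwined with Sudakov logarithms of the opposite sign. We expect the same for the quark distribution, where the Altarelli--Parisi equation accounts for only a part of the Sudakov terms. Their combined summation is the natural next step. Until it is done, a measured exponent below two should not be regarded as evidence against vector exchange between the quarks.

\begin{thebibliography}{99}
\bibitem{SST} T. Shigetani, K. Suzuki and H. Toki, {\it Meson Structure in Deep Inelastic Scattering}, TMU-NT940101 (1994); see also Phys. Lett. B308 (1993) 383.
\bibitem{NJL} Y. Nambu and G. Jona-Lasinio, Phys. Rev. 122 (1961) 345.
\bibitem{DRA} R.M. Davidson and E. Ruiz Arriola, Phys. Lett. B348 (1995) 163.
\bibitem{HCT} P.T.P. Hutauruk, I.C. Clo\"et and A.W. Thomas, Phys. Rev. C94 (2016) 035201.
\bibitem{SBR} V. Shastry, W. Broniowski and E. Ruiz Arriola, arXiv:2308.09236.
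\bibitem{EFJ} Z.F. Ezawa, Nuovo Cim. A23 (1974) 271; G.R. Farrar and D.R. Jackson, Phys. Rev. Lett. 35 (1975) 1416.
\bibitem{JMY} X. Ji, J.-P. Ma and F. Yuan, hep-ph/0411382.
\bibitem{HRS} M.B. Hecht, C.D. Roberts and S.M. Schmidt, Phys. Rev. C63 (2001) 025213.
\bibitem{Cui} Z.-F. Cui {\it et al.}, Eur. Phys. J. A58 (2022) 10, arXiv:2112.09210, eqs. (2) and (5).
\bibitem{dePaula} W. de Paula, E. Ydrefors, J.H. Alvarenga Nogueira, T. Frederico and G. Salm\`e, arXiv:2203.07106.
\bibitem{ASV} M. Aicher, A. Sch\"afer and W. Vogelsang, Phys. Rev. Lett. 105 (2010) 252003.
\bibitem{JAM} P.C. Barry, C.-R. Ji, N. Sato and W. Melnitchouk, Phys. Rev. Lett. 127 (2021) 232001.
\bibitem{Francis} A. Francis {\it et al.}, arXiv:2509.02472.
\bibitem{Sargsian} M. Sargsian, arXiv:2610.34798.
\bibitem{BLL} W.A. Bardeen, C.N. Leung and S.T. Love, Phys. Rev. Lett. 56 (1986) 1230.
\bibitem{GGLF} V.G. Gorshkov, V.N. Gribov, L.N. Lipatov and G.V. Frolov, Sov. J. Nucl. Phys. 6 (1968) 95.
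\bibitem{KL} R. Kirschner and L.N. Lipatov, Nucl. Phys. B213 (1983) 122.
\bibitem{Bell} G. Bell, P. B\"oer, T. Feldmann, D. Horstmann and V. Shtabovenko, arXiv:2412.14149.
\bibitem{GSG} M.L. Goldberger, D.E. Soper and A.H. Guth, Phys. Rev. D14 (1976) 1117.
\bibitem{Nakanishi} N. Nakanishi, {\it Graph Theory and Feynman Integrals} (Gordon and Breach, 1971).
\bibitem{Ransford} T. Ransford, {\it Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\bibitem{Gross} D.J. Gross, Phys. Rev. Lett. 32 (1974) 1071; G. Altarelli and G. Parisi, Nucl. Phys. B126 (1977) 298.
\end{thebibliography}

\end{document}
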